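# Inference in dynamic discrete choice models with an arbitrary first stage

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inference in dynamic discrete choice models with large state spaces currently rests on convergence rates for first-stage estimates. We show that no such condition is needed when the unknown part of the transition law is exogenous. From any guess of the choice probabilities we construct exact moment inequalities that are linear in the structural parameters. They yield a confidence set with finite-sample coverage for every state process, in every dimension, whatever the agent privately knows about the future. Under a rank condition its diameter is of order $n^{-1/2}+D+\beta^T$, where $D$ is the excess log loss of the guess and $T$ is the panel length. In entry and switching-cost models two periods suffice and the last term is absent. Each term is unavoidable. If actions affect the state in an unrestricted way, no uniformly valid confidence set shrinks. For games with $N$ players we prove that every public equilibrium is within $N^{-1/2}$ of price-taking behavior. This gives an estimator, with no smoothing step, that attains the minimax rate $n^{-1/2}+N^{-1/2}$ in entry games, uniformly over equilibria and market transitions.

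## 1. Introduction

Machine learning has made it possible to estimate dynamic discrete choice (DDC) models with many continuous state variables. This paper asks whether the resulting inference can be trusted when nothing is known about the accuracy of the learning step.

Adusumilli and Eckardt (2019) use temporal-difference (TD) methods to avoid specifying a transition density. Their confidence intervals require four unknown functions to be estimated faster than $n^{-1/4}$: the choice probabilities, two value terms and a correction weight. Their sufficient conditions for these rates involve smoothness that grows with the dimension of the state. The state must also be stationary and Markov, and it must contain everything the agent uses to forecast. These conditions are hardest to defend in the large models for which the methods are intended.

One would like a procedure with three features. Its coverage should not depend on the first stage. It should leave the state process and the agent's information unrestricted. It should still reach the parametric rate when the first stage happens to be good. For average treatment effects this combination is impossible (Robins and Ritov, 1997). We show that it is possible for infinite-horizon logit DDC models in which actions affect future payoffs in a known way, while the exogenous variables follow an arbitrary unknown process.

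We compare each agent's realized payoff with that of a simulated "shadow" who starts with a different action and meets the same exogenous events. A correction computed from agents who really chose that other action turns the entire first-stage error into a relative entropy. The error is then both of second order and of known sign. Exchanging the two actions bounds the parameters from the other side. The only first stage is a classification of actions, and the estimator solves a linear program when the parameter space is a polytope.

Theorems 1 and 2 establish the inequalities, the coverage and the rate. Theorem 3 gives conditions for point identification. Theorem 4 shows that the rate is optimal and that exogeneity cannot be dropped.

Games fall outside this framework, since rivals react to a player's actions. Theorem 5 shows that the sum over players of the squared effects of these reactions on choice probabilities is bounded independently of the number of players, in every public equilibrium. Theorem 6 derives the resulting minimax rate. It improves with the number of players, although the state space grows exponentially.

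The results have limits. We assume logit shocks and bounded payoffs. Payoffs with long memory require a panel whose length is of order $\ln n$ for the parametric rate. The results on games are uninformative with few players. We make no claim of semiparametric efficiency, and our constants are conservative.

### 1.1 Related literature

The model is that of Rust (1987). We use the inversion of Hotz and Miller (1993) and its extension to arbitrary action paths by Arcidiacono and Miller (2011). Orthogonal moments for DDC models are developed by Adusumilli and Eckardt (2019), Chernozhukov et al. (2022), Semenova (2018), and van der Laan, Bibaut and Kallus (2025). These papers allow action-dependent transitions, and all need first-stage rates for coverage. The inequalities of Bajari, Benkard and Levin (2007) also take consistent first-stage estimates as inputs.

Dickstein and Morales (2018) introduced odds-based inequalities for agents with unobserved information sets. The closest precedent for our construction is Porcher, Morales and Fujiwara (2024), who bound logit odds by a tangent line. Our inequality with $T=1$ is a version of theirs. Dynamic models in that literature are handled through short perturbations of observed choices, as in Morales, Sheu and Zahler (2019). To our knowledge, the correction that gives second-order slack in general infinite-horizon models is new, as are the resulting rates and lower bounds. Gualdani and Sinha (2019), Hara, Ito and Koh (2022), and de Oliveira and Lamba (2025) study identification under unknown information. Our shadows are deviation rules in the sense of the last paper.

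For games, Weintraub, Benkard and Van Roy (2008) give conditions under which oblivious strategies form an approximate equilibrium. Estimation needs the converse, for whichever equilibrium generated the data. In continuous time, Cardaliaguet et al. (2019) obtain rates for the converse under monotonicity, and Lacker (2020) obtains convergence without monotonicity and without rates. Our proof starts from the observation that few players can be pivotal (Fudenberg, Levine and Pesendorfer, 1998; Al-Najjar and Smorodinsky, 2000). The new step carries this bound through an infinite horizon without losing the rate. Using within-market choice frequencies follows Scott (2013) and Kalouptsidi, Scott and Souza-Rodrigues (2021), who assume that agents take market states as given.

Section 2 describes the model and Section 3 the procedure. Section 4 states its properties, Section 5 treats games, and Section 6 concludes. All proofs are in Appendix A.

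## 2. Setup

At dates $t=0,1,\dots$ an agent chooses $a_t$ from a set $\mathcal A$ of $A\ge2$ actions. We write $a^t=(a_0,\dots,a_t)$ for her realized history and $\alpha^t$ for a generic one.

Her information about the environment is a filtration $(\mathcal F_t)$ that her actions do not affect. Her payoff at date $t$ is $z_t(a^t)^\intercal\theta^*+e_t(a_t)$. For each $\alpha^t$, the vector $z_t(\alpha^t)\in\mathbb R^d$ is $\mathcal F_{t+1}$-measurable, so it may be uncertain when she chooses. The shocks $e_t(\cdot)$ are seen at date $t$. They are iid centered Type I Extreme Value and independent of $\mathcal F_\infty$. She has rational expectations and a known discount factor $\beta\in(0,1)$.

**Assumption 1.** *(i) The data are $n$ iid copies of $(w^T,a^{T-1})$, where $w_t$ is $\mathcal F_t$-measurable and takes values in any measurable space.*

*(ii) Each $z_t(\alpha^t)$ is a known function of $(\alpha^t,w^{t+1})$, and $|z_t|\le L$.*

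*(iii) $\theta^*$ lies in a known compact convex set $\Theta$.*

Part (ii) is the exogeneity condition. It says that the payoff features of any alternative action sequence can be computed from the data. It covers entry and exit with exogenous profit shifters, migration, inventories with observed demand, and engine replacement with exogenous mileage increments. Initial conditions are part of $w_0$. The process $w_t$ need not be Markov, stationary or smooth, and $\mathcal F_t$ may be much larger than the observed history. If payoffs are known at the time of choice, $w_T$ is not needed.

Optimal behavior is given by the unique bounded solution of

$$v_t(\alpha^t)=\mathbb E[z_t(\alpha^t)^\intercal\theta^*+\beta V_{t+1}(\alpha^t)\mid\mathcal F_t],\qquad V_t(\alpha^{t-1})=\ln\sum_{c}e^{v_t(\alpha^{t-1},c)}.\tag{2.1}$$

Given $\mathcal F_\infty$ and $a^{t-1}=\alpha^{t-1}$, she chooses $\alpha_t$ with probability

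$$P_t(\alpha^t)=\exp\{v_t(\alpha^t)-V_t(\alpha^{t-1})\}.$$

Let $R=2L\max_{\Theta}|\theta|/(1-\beta)$. Each of $v_t$ and $V_t$ lies in a fixed interval of length $R$. Hence $P_t\ge\delta_0:=e^{-R}/A$.

Payoffs have *memory $m$* if $z_t(\alpha^t)$ depends on actions only through $\alpha_{t-m},\dots,\alpha_t$. In that case $V_t$ depends only on the last $m$ actions. Models with entry or switching costs have memory one.

**Notation.** Probability and expectation are $\mathbb P$ and $\mathbb E$, the sample mean is $\mathbb E_n$, and $|\cdot|$ is the Euclidean norm. Empty products equal one. The constant $C$ may change from line to line.

## 3. Estimation with shadow paths

### 3.1 The moment inequalities

A *candidate* $Q$ specifies choice probabilities $Q_t(\alpha^t)\ge\delta>0$ that are functions of $(\alpha^t,w^t)$ and sum to one over $\alpha_t$. It may be fitted by any method on a separate sample, on which we condition throughout.

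Write $T=1+k+m$ with $k,m\ge0$. For each action $c$, build a shadow path $\tilde a_c$ from the agent's own realization of $w$:

1. At date 0 the shadow chooses $c$.
2. At dates $1,\dots,k$ it draws from $Q_t$, given its own past actions and using independent randomization.
3. At the last $m$ dates it copies the agent's action.

Set $r=0$ if payoffs have memory $m$, and $r=\beta^TR$ otherwise. Define

$$U(\alpha;\theta)=\sum_{t<T}\beta^t\{z_t(\alpha^t)^\intercal\theta-\ln Q_t(\alpha^t)\},\qquad \rho_b=\sum_{t<T}\omega_t\prod_{k<s\le t}\frac{Q_s(\tilde a_b^s)}{Q_s(a^s)}.$$

Here $\omega_t=(1-\beta)\beta^t$ for $t<T-1$ and $\omega_{T-1}=\beta^{T-1}$, so the weights sum to one. Let $I_b=\mathbb I(a_0=b)/Q_0(b)$. For each ordered pair $b\ne c$ the moment is

$$\zeta_{bc}(\theta)=I_b\{U(a;\theta)-U(\tilde a_c;\theta)+r-1\}+I_c\,\rho_b.\tag{3.1}$$

It is affine in $\theta$. For general payoffs one takes $m=0$, and then $\rho_b=1$. With memory one, one can take $T=2$ and $k=0$. The moment then becomes

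$$\begin{aligned}\zeta_{bc}(\theta)={}&I_b\Big\{\big[z_0(b)-z_0(c)+\beta z_1(b,a_1)-\beta z_1(c,a_1)\big]^\intercal\theta-\ln\frac{Q_0(b)}{Q_0(c)}-\beta\ln\frac{Q_1(b,a_1)}{Q_1(c,a_1)}-1\Big\}\\&+I_c\Big\{1-\beta+\beta\frac{Q_1(b,a_1)}{Q_1(c,a_1)}\Big\}.\end{aligned}$$

To see why (3.1) has a sign, let $W$ and $\tilde W$ be the likelihood ratios of $P$ to $Q$ along the agent's path and the shadow's path. Using $Q$ in the Hotz–Miller identity produces an error $W\ln(W/\tilde W)$, which is of first order and may have either sign. The terms $-I_b$ and $I_c\rho_b$ add $-W+\tilde W$ in expectation. The sum is nonnegative and locally quadratic in $W-\tilde W$.

### 3.2 Confidence set and estimator

Choose instruments $g_j(b,c,w_0)\ge0$, $j=1,\dots,J$, scaled so that $\sum_{b\ne c}g_j\le1$. Put $M_j(\theta)=\sum_{b\ne c}g_j(b,c,w_0)\zeta_{bc}(\theta)$. On $\Theta$,

$$|M_j(\theta)|\le H:=\delta^{-1}\{R+(1-\beta)^{-1}\ln(1/\delta)+\delta^{-m}\}.$$

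For a level $1-\tau$, let $q_n=H\sqrt{2\ln(J/\tau)/n}$ and

$$\mathcal C_n=\{\theta\in\Theta:\min_j\mathbb E_nM_j(\theta)\ge-q_n\},\qquad\hat\theta\in\arg\max_{\theta\in\Theta}\min_j\mathbb E_nM_j(\theta).\tag{3.2}$$

The estimator belongs to $\mathcal C_n$ whenever that set is nonempty. Sharper asymptotic critical values for moment inequalities are available in Chernozhukov, Chetverikov and Kato (2019).

## 4. Theoretical properties

### 4.1 Coverage and rate

We measure the quality of the candidate by its excess log loss on the observed choices,

$$D=\max_{t<T}\mathbb E[\ln P_t(a^t)-\ln Q_t(a^t)].$$

This is comparable to the mean squared error of $Q$. It includes any loss due to information that the econometrician lacks. The procedure does not use $D$ or any bound on it.

**Theorem 1.** *Under Assumption 1, the following hold for every candidate $Q$ and all $b\ne c$.*

*(i) $\mathbb E[\zeta_{bc}(\theta^*)\mid\mathcal F_0]\ge0$.*

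*(ii) If $Q=P$, this conditional mean is at most $2r$. In general, $\mathbb E[\zeta_{bc}(\theta^*)]\le C(D+r)$, where $C$ depends only on $(\beta,R,A,\delta,m)$.*

The proof needs only that $Q_t$ is $\mathcal F_t$-measurable. The choice $Q=P$ is therefore meaningful even when $P$ depends on unobserved signals. Let $S_j=\mathbb E[\partial_\theta M_j]$, evaluated at $Q=P$.

**Assumption 2.** *For some $\kappa>0$ and all $\theta\in\Theta$, $\max_jS_j^\intercal(\theta^*-\theta)\ge\kappa|\theta-\theta^*|$.*

This is an instrument relevance condition, which we verify in Section 4.2. It does not involve the candidate and is not needed for coverage.

**Theorem 2.** *Let Assumption 1 hold.*

*(i) For every $n$ and every candidate, $\mathbb P(\theta^*\in\mathcal C_n)\ge1-\tau$.*

*(ii) If Assumption 2 also holds, then with probability at least $1-3\tau$ the set $\mathcal C_n$ contains $\theta^*$ and $\hat\theta$, and*

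$$\sup_{\theta\in\mathcal C_n}|\theta-\theta^*|\le C\left\{\sqrt{\frac{\ln(2J/\tau)}{n}}+D+r\right\}.$$

*The constant depends only on $(\beta,L,\Theta,A,\delta,m,\kappa)$.*

The dimension and smoothness of the state enter only through $D$ and $\kappa$. The parametric rate obtains when $D=O(n^{-1/2})$ and either $r=0$ or $T\ge\ln n/(2\ln(1/\beta))$. This is the familiar $n^{-1/4}$ condition, now placed on the choice probabilities alone. When it fails, the set keeps its coverage.

### 4.2 Identification

Let $h_t$ be the bounded solution of

$$h_t(\alpha^t)=\mathbb E[z_t(\alpha^t)+\beta\bar h_{t+1}(\alpha^t)\mid\mathcal F_t],\qquad\bar h_t(\alpha^{t-1})=\sum_cP_t(\alpha^{t-1},c)h_t(\alpha^{t-1},c).$$

This is the value term $h$ of Adusumilli and Eckardt (2019).

Call the model *standard* if there is a state $x_t$ with the following properties. It is a function of $(w^t,a^{t-1})$, its distribution does not depend on $t$, and $P_t(a^{t-1},c)=P(c|x_t)$ and $h_t(a^{t-1},c)=h(c,x_t)$. Stationary, fully observed Markov models are standard. The usual *rank condition* is that, for each $\Delta\ne0$, $h(c,x_0)^\intercal\Delta$ varies with $c$ with positive probability. It is equivalent to nonsingularity of the pseudo-likelihood Hessian.

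**Theorem 3.** *Let Assumption 1 hold.*

*(i) Take $m=0$. Let $\psi(b)\in\mathbb R^d$ be functions of $w_0$ with $\sum_{b<c}|\psi(b)-\psi(c)|\le1$. Use as instruments the positive and negative parts of the coordinates of $\psi(b)-\psi(c)$, and put*

$$\Gamma=\sum_{b<c}\mathbb E[\{\psi(b)-\psi(c)\}\{h_0(b)-h_0(c)\}^\intercal].$$

*Then Assumption 2 holds with $\kappa=\sigma_{\min}(\Gamma)/\sqrt d-2L\beta^T/(1-\beta)$, provided this is positive.*

*(ii) Suppose that the model is standard, the rank condition holds, payoffs have memory $m$, and $\sum_{t=k+1}^{k+m}\beta^t<1$. Then Assumption 2 holds for some finite set of instruments. Each can be the indicator of one pair $(b,c)$ and of one event from any given algebra generating $\sigma(w_0)$.*

*(iii) In case (ii), any other model satisfying Assumption 1 with the same payoff specification, discount factor and distribution of the data has the same $\theta^*$.*

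In part (i), a TD estimate of $h$ from the separate sample is a natural choice of $\psi$. It need not be consistent. For memory one, part (ii) applies with $T=2$ and every $\beta<1$, which is the format of the firm entry experiment in Adusumilli and Eckardt (2019). For any fixed memory it applies with a fixed $T$. Part (iii) says that if the standard model fits the data, no hidden information can rationalize a different parameter.

### 4.3 Lower bounds

The next result uses binary choices and $\Theta=\{(\vartheta,1):|\vartheta|\le1\}$. Below, $y_t\in[-1,1]$ is an observed variable.

**Theorem 4.** *(i) Let the payoff be $\vartheta a_t+a_{t-1}y_t$, with $T=2$ and $Q\equiv1/2$. There is $c_0=c_0(\beta)>0$ such that, for all $n$, all $\varepsilon\in[1/n,1]$ and every estimator, some standard model with $D\le\varepsilon$ has*

$$\mathbb P\{|\hat\vartheta-\vartheta|\ge c_0(n^{-1/2}+\varepsilon)\}\ge1/4.$$

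*(ii) For each $T$ there is a payoff specification under which all $|\vartheta|\le\beta^{T+1}$ are observationally equivalent, although Assumption 1 holds and $D=0$.*

*(iii) Let the payoff be $\vartheta a_t+y_t$. Suppose the state $(y_t,\xi_t)\in\{-1,1\}\times[0,1]$ is observed, stationary and Markov, with an unknown kernel that may depend on the action. Let a confidence set for $\vartheta$ have coverage $1-\tau$ in all such models. Then, for every $n$ and $T$, its expected length is at least $(1-\tau)\beta^2/5$ when $\vartheta=0$ and the states are iid uniform.*

In part (i), Assumption 2 holds with $k=0$ and $\kappa=1$, using the indicators of the two ordered pairs as instruments. Parts (i) and (ii) thus show that no term in Theorem 2 can be improved in general. Part (iii) shows that with general transitions, some restriction such as first-stage rates is necessary for informative inference.

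## 5. Estimation of dynamic discrete games

A market has $N$ players. Player $i$ has a public own state $y_{it}$ in a finite set $\mathcal Y$, which may include a permanent type. Each period proceeds as follows.

1. Players privately draw independent logit shocks and choose actions, which become public.
2. Own states are updated independently across players, according to a kernel $K(\cdot|y_{it},a_{it})$.
3. Market variables $w_{t+1}$ and any other public signals are drawn from an arbitrary law that may depend on the entire public history.

Player $i$ receives $z(a_{it},y_{it},w_{t+1})^\intercal\theta^*+e_{it}(a_{it})$, where $|z|\le L$ and $\theta^*\in\Theta$. Competition enters through $w_{t+1}$, which can contain prices, demand and the share of active firms.

Let $\mathcal I$ denote a public history. A *public equilibrium* is a profile of strategies, each depending on $\mathcal I$ and the player's current shock, that are mutual best responses after every history. This includes all Markov perfect equilibria. It also includes asymmetric, history-dependent and sunspot equilibria.

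Fix an equilibrium, with choice probabilities $P_i(c|\mathcal I)$. The *price taker* is a fictitious additional agent with the same payoff function and own-state kernel. She sees the public history and has no effect on it. Her optimal choice probabilities are $\bar P(c|y,\mathcal I)$.

**Theorem 5.** *There is a constant $C$, depending only on $(\beta,R,A,|\mathcal Y|)$, such that for every $N$, every public equilibrium and every history,*

$$\sum_{i=1}^N\max_c\big|\ln P_i(c|\mathcal I)-\ln\bar P(c|y_i,\mathcal I)\big|^2\le C.$$

No uniqueness, monotonicity, continuity or weak-interaction condition is imposed. The constant can be very large when $\beta$ is close to one.

For estimation, suppose own states follow a known deterministic rule. An example is an entry game in the style of Aguirregabiria and Mira (2007), where the own state is the last action. We observe $w^T$ and all own states and actions for $T$ periods, in $n$ iid markets. Markets may play different equilibria, and the other public signals are not observed.

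Within each market, group the players by initial state and past actions. Let $Q_t$ be the group's vector of action frequencies, projected onto the probability vectors with entries at least $\delta_0$. For an empty group take it uniform. Average $M_j(\theta)$ over the players and over the shadow draws, allowing instruments to depend on $(w_0,y_{i0})$. Define $\hat\theta$ by (3.2), with $\mathbb E_n$ now the mean over markets. The moments are computed in time linear in $nN$.

A price taker who starts from the initial state of a randomly chosen player satisfies Assumption 1. Assumption 2 below refers to her.

**Theorem 6.** *(i) Under Assumption 2,*

$$\mathbb E|\hat\theta-\theta^*|\le C(n^{-1/2}+N^{-1/2})+4r/\kappa,$$

*where $C$ depends only on $(\beta,L,\Theta,A,|\mathcal Y|,T,J,\kappa)$.*

*(ii) There is a binary-choice payoff specification with $r=0$ and $\kappa=1$ for which every estimator has worst-case expected error at least $c_0(n^{-1/2}+N^{-1/2})$. The worst case is over parameters, market transition laws and equilibria, and $c_0>0$ depends only on $T$.*

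The example for part (ii) also shows that the order of the bound in Theorem 5 is sharp.

## 6. Conclusions

When the unknown transitions are exogenous, an inaccurate first stage need cost only precision. A confidence set built from any classifier covers the structural parameters in finite samples, and its size adapts to the classifier's error at the optimal rate. With unrestricted action-dependent transitions this is impossible. In games, the same moments attain the minimax rate as the numbers of markets and players grow. Uniformly valid inference in games with few players and known transitions remains open.

## Appendix A. Proofs of main results

We begin with the path representation of Arcidiacono and Miller (2011), in the form we need.

**Lemma 1.** *Let $X_t(\alpha^t)$ and $Y_t(\alpha^{t-1})$ be bounded and $\mathcal F_\infty$-measurable, with $Y_t(\alpha^{t-1})=\mathbb E[X_t(\alpha^t)+\beta Y_{t+1}(\alpha^t)\mid\mathcal F_t]$ for all $\alpha^t$. If $\pi$ is the agent's path or a shadow path, then*

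$$Y_0=\mathbb E\Big[\sum_{t<T}\beta^tX_t(\pi^t)+\beta^TY_T(\pi^{T-1})\,\Big|\,\mathcal F_0,a_0\Big].$$

*Proof.* The conditional law of $(a^t,\pi^t)$ given $\mathcal F_\infty$ is $\mathcal F_t$-measurable. These paths are therefore independent of $\mathcal F_\infty$ given $\mathcal F_t$. It follows that

$$Y_t(\pi^{t-1})=\mathbb E[X_t(\pi^t)+\beta Y_{t+1}(\pi^t)\mid\mathcal F_t,a^t,\pi^t].$$

Multiply by $\beta^t$, condition on $(\mathcal F_0,a_0)$ and sum over $t<T$. ∎

### A.1 Proof of Theorem 1

Write $P(\alpha^t)=\prod_{s\le t}P_s(\alpha^s)$, define $Q(\alpha^t)$ likewise, and let $W=P/Q$. Let $U^P$ be $U(\cdot;\theta^*)$ with $P$ in place of $Q$. Since $\sum_{t=s}^{T-1}\omega_t=\beta^s$,

$$U(\alpha;\theta^*)=U^P(\alpha)+\sum_{t<T}\omega_t\ln W(\alpha^t).\tag{A.1}$$

By (2.1), Lemma 1 applies with $Y=V$ and $X_t=z_t^\intercal\theta^*-\ln P_t$. Applying it to both paths gives

$$\mathbb E[I_b\{U^P(a)-U^P(\tilde a_c)+r\}\mid\mathcal F_0]=\mathbb E[I_b\{r-\beta^TV_T(a)+\beta^TV_T(\tilde a_c)\}\mid\mathcal F_0]=:E_0.\tag{A.2}$$

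The two paths share their last $m$ actions. The terminal values are therefore equal under memory $m$, and they always differ by at most $R$. Hence $0\le E_0\le2rP_0(b)/Q_0(b)$.

Fix $t<T$. Consider pairs $(\alpha,\tilde\alpha)$ of histories through date $t$ with $\alpha_0=b$, $\tilde\alpha_0=c$, and $\alpha_s=\tilde\alpha_s$ for $k<s\le t$. On these pairs define the probability distribution

$$\mu_t(\alpha,\tilde\alpha)=\prod_{1\le s\le t}Q_s(\alpha^s)\prod_{1\le s\le k\wedge t}Q_s(\tilde\alpha^s).$$

Given $\mathcal F_\infty$, the event $(a^t,\tilde a_c^t)=(\alpha,\tilde\alpha)$ has probability $P(\alpha)\prod_{1\le s\le k\wedge t}Q_s(\tilde\alpha^s)$. Thus, for any bounded $\mathcal F_\infty$-measurable array $F$,

$$\mathbb E[I_bF(a^t,\tilde a_c^t)\mid\mathcal F_\infty]=\sum\mu_t(\alpha,\tilde\alpha)W(\alpha)F(\alpha,\tilde\alpha).\tag{A.3}$$

The event with the roles exchanged, $(\tilde a_b^t,a^t)=(\alpha,\tilde\alpha)$, has probability $P(\tilde\alpha)\prod_{1\le s\le k\wedge t}Q_s(\alpha^s)$. Therefore

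$$\mathbb E\Big[I_c\prod_{k<s\le t}\frac{Q_s(\tilde a_b^s)}{Q_s(a^s)}\,\Big|\,\mathcal F_\infty\Big]=\sum\mu_t(\alpha,\tilde\alpha)W(\tilde\alpha).\tag{A.4}$$

Let $\varphi(x,y)=x\ln(x/y)-x+y\ge0$. Combining (A.1)–(A.4) with $\sum_t\omega_t=1$ gives the identity

$$\mathbb E[\zeta_{bc}(\theta^*)\mid\mathcal F_0]=E_0+\sum_{t<T}\omega_t\,\mathbb E\Big[\sum\mu_t(\alpha,\tilde\alpha)\,\varphi\big(W(\alpha),W(\tilde\alpha)\big)\,\Big|\,\mathcal F_0\Big].\tag{A.5}$$

This proves (i) and the claim for $Q=P$.

For the general upper bound, decrease $\delta$ so that $\delta\le\delta_0$. We use

$$\varphi(x,y)\le\{5+4|\ln(x/y)|\}(\sqrt x-\sqrt y)^2.$$

By homogeneity it suffices to check this at $y=1$ and $x=u^2$. If $u\le2$, then $\ln u\le u-1$ gives $\varphi\le(2u+1)(u-1)^2$. If $u\ge2$, then $\varphi\le u^2\ln x\le4(u-1)^2\ln x$.

In (A.5), $|\ln\{W(\alpha)/W(\tilde\alpha)\}|\le2(t+1)\ln(1/\delta)$. Both marginals of $\mu_t$ are at most $\delta^{-m-1}Q(\cdot)$. Also $(\sqrt x-\sqrt y)^2\le2(\sqrt x-1)^2+2(\sqrt y-1)^2$. The inner sum in (A.5) is therefore at most

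$$C(t+1)\sum_{\alpha^t}\big(\sqrt{P(\alpha^t)}-\sqrt{Q(\alpha^t)}\big)^2\le C(t+1)\sum_{\alpha^t}P(\alpha^t)\ln W(\alpha^t),$$

because squared Hellinger distance is bounded by relative entropy. The last sum has expectation at most $(t+1)D$. Finally,

$$\sum_{t<T}\omega_t(t+1)^2=\sum_{t<T}\beta^t(2t+1)\le2(1-\beta)^{-2}.\qquad∎$$

### A.2 Proof of Theorem 2

The instruments are nonnegative and $\mathcal F_0$-measurable. Theorem 1 therefore gives $0\le\mathbb EM_j(\theta^*)\le C(D+r)$. Hoeffding's inequality and a union bound prove (i). They also show that, with probability at least $1-\tau$,

$$\max_j\mathbb E_nM_j(\theta^*)\le q_n+C(D+r).\tag{A.6}$$

We next compare the slopes under $Q$ and $P$. The weights in (A.3) equal

$$\frac{P_0(b)}{Q_0(b)}\prod_{1\le s\le t}P_s(\alpha^s)\prod_{1\le s\le k\wedge t}Q_s(\tilde\alpha^s).$$

Let $\ell_t=\sum_{\alpha^t}|P(\alpha^t)-Q(\alpha^t)|$. The first factor differs from one by at most $\ell_t/\delta$. The last product is the law $Q$ conditioned on $\tilde\alpha_0=c$. Its $\ell^1$ distance from the corresponding conditional law under $P$ is at most $2\ell_t/\delta$. Replacing $Q$ by $P$ thus changes the weights by at most $3\ell_t/\delta$ in $\ell^1$.

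By Pinsker's and Jensen's inequalities, $\mathbb E\ell_t\le\sqrt{2(t+1)D}$. Hence

$$|\mathbb E\,\partial_\theta M_j-S_j|\le6L\delta^{-1}\sum_t\beta^t\sqrt{2(t+1)D}\le C\sqrt D.$$

Put $\hat S_j=\mathbb E_n\partial_\theta M_j$ and $\epsilon_n=\sqrt{\ln(2J/\tau)/n}$. Since $|\partial_\theta M_j|\le2L/\{\delta(1-\beta)\}$, Hoeffding's inequality gives, with probability at least $1-\tau$,

$$\eta:=\max_j|\hat S_j-S_j|\le C(\epsilon_n+\sqrt D).$$

Work on the intersection of the three events. For $\theta\in\mathcal C_n$ and every $j$, (A.6) gives

$$\hat S_j^\intercal(\theta^*-\theta)=\mathbb E_nM_j(\theta^*)-\mathbb E_nM_j(\theta)\le2q_n+C(D+r).$$

Assumption 2 then yields $(\kappa-\eta)|\theta-\theta^*|\le2q_n+C(D+r)$. This proves (ii) when $\eta\le\kappa/2$. Otherwise $\epsilon_n+D$ is bounded below by a positive constant, and (ii) holds because $\Theta$ is bounded. ∎

### A.3 Proof of Theorem 3

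Let $Q=P$ and $\check h_t(\alpha^t)=h_t(\alpha^t)-\bar h_t(\alpha^{t-1})$. Apply Lemma 1 with $Y=\bar h$ and $X=z-\check h$. The term $\check h_t$ has conditional mean zero whenever the date-$t$ action is drawn from $P_t$ given the path's own history. Hence

$$\mathbb E[\partial_\theta\zeta_{bc}\mid\mathcal F_0]=h_0(b)-h_0(c)-\mathbb E\Big[\sum_{t=k+1}^{k+m}\beta^t\check h_t(\tilde a_c^t)+\beta^T\{\bar h_T(a)-\bar h_T(\tilde a_c)\}\,\Big|\,\mathcal F_0,a_0=b\Big].\tag{A.7}$$

*(i)* The sum in (A.7) is empty and $|\bar h_T|\le L/(1-\beta)$. By antisymmetry in $(b,c)$, the $2d$ vectors $S_j$ are the rows of $\Gamma$ and their negatives, up to errors of norm at most $2L\beta^T/(1-\beta)$. The claim follows because some coordinate of $\Gamma\Delta$ has absolute value at least $\sigma_{\min}(\Gamma)|\Delta|/\sqrt d$.

*(ii)* The terminal term in (A.7) vanishes under memory $m$. Let $\gamma=\sum_{t=k+1}^{k+m}\beta^t<1$. Fix a unit vector $\Delta$ and put

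$$\sigma=\operatorname{ess\,sup}\max_{b,c}\{h(b,x_0)-h(c,x_0)\}^\intercal\Delta.$$

The rank condition gives $\sigma>0$. Since $x_t$ is distributed as $x_0$, we have $|\check h_t(a^t)^\intercal\Delta|\le\sigma$ almost surely. Every history has positive probability given $\mathcal F_\infty$, so the bound holds at every $\alpha^t$. Thus

$$\mathbb E[\partial_\theta\zeta_{bc}\mid\mathcal F_0]^\intercal\Delta\le\{h(b,x_0)-h(c,x_0)\}^\intercal\Delta+\gamma\sigma.$$

For some ordered pair, the right side is negative on an event in $\sigma(w_0)$ of positive probability. The indicator of that pair and event is an instrument with $S^\intercal\Delta<0$. The strict inequality survives a close enough approximation of the event from the given algebra. It also holds in a neighborhood of $\Delta$.

By compactness, finitely many instruments make $\max_j(-S_j^\intercal\Delta)$ positive on the whole unit sphere. Its minimum there serves as $\kappa$.

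*(iii)* The choice probabilities of the standard model are functions of observables, so they form a candidate. With this candidate, Theorem 1(ii) gives $\mathbb EM_j(\theta)=S_j^\intercal(\theta-\theta^*)$. This expectation depends only on the law of the data. If a model with parameter $\theta$ generates the same law, Theorem 1(i) makes it nonnegative for every $j$. Assumption 2 then forces $\theta=\theta^*$. ∎

### A.4 Proof of Theorem 4

Parts (i) and (iii) use a device from Robins and Ritov (1997), which embeds a hidden signal in an observed continuous state.

**Lemma 2.** *Let $s_t$, $t\ge-1$, be iid hidden signals with finite support. Let $(a_t,y_{t+1})$ be drawn from a law that depends on the past only through $s_t$, and let $\xi_t$ be independent observed uniform variables. Form a second model by setting $s_t=f(\xi_t)$, where $f$ is common to all agents and constant on each of $K$ equal intervals. Draw these $K$ values iid from the signal distribution. Averaged over $f$, the law of the sample in the second model converges in total variation to that in the first as $K\to\infty$.*

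*Proof.* With probability at least $1-n^2(T+2)^2/K$, all the $\xi$'s from dates $-1,\dots,T$ lie in distinct intervals. Given any such values of the $\xi$'s, the signals are iid in both models. ∎

*(i)* Let $y_{t+1}\in\{-1,1\}$ have conditional mean $\mu(s_t)$. The agent chooses 1 with probability $\pi(s_t)$, where $\operatorname{logit}\pi(s)=\vartheta+\beta\mu(s)$. This formula does not involve the distribution of the signals. It therefore also holds in the second model of Lemma 2, for every $f$. That model is standard, with state $(a_{t-1},y_t,\xi_t)$. In all cases $D\le4\mathbb E(\pi-1/2)^2$.

First take $\mu=0$ and $\vartheta=\pm c_1n^{-1/2}$. For small $c_1$ we have $D\le1/n$. By Pinsker's inequality, the two laws of the sample are within $1/2$ in total variation.

Next let $\eta=\beta/20$. Let $\pi(s)-1/2$ equal $2\eta$, $-\eta$ and $0$ with probabilities $\varepsilon/4$, $\varepsilon/2$ and $1-3\varepsilon/4$. Set

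$$\vartheta=\mathbb E\operatorname{logit}\pi(s)=\tfrac{\varepsilon}{4}\{\operatorname{logit}(\tfrac12+2\eta)-2\operatorname{logit}(\tfrac12+\eta)\}=:c_2\varepsilon,\qquad\mu=\frac{\operatorname{logit}\pi-\vartheta}{\beta}.$$

Strict convexity of the logit on $[1/2,1)$ gives $c_2>0$. Also $|\mu|\le1$ and $D\le6\eta^2\varepsilon$.

The law of $(2a_t-1,y_{t+1})$ is determined by the two means, which are zero, and by the cross moment $\mathbb E[(2\pi-1)\mu]$. All three are unchanged when $(\pi,\mu,\vartheta)$ is replaced by $(1-\pi,-\mu,-\vartheta)$. The parameters $\pm c_2\varepsilon$ therefore generate the same data.

Apply Lemma 2 to both models. By the law of large numbers, the models indexed by $f$ have $D\le\varepsilon$ with probability tending to one. For large $K$ we obtain two mixtures of admissible standard models, with parameters $\pm c_2\varepsilon$, that are within $1/2$ in total variation.

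In each of the two comparisons, any estimator errs by at least half the separation with probability at least $1/4$ under some model. Taking the comparison with the larger separation proves (i).

*(ii)* Let the payoff be $\vartheta a_t+a_{t-T-1}y_t$. Let $y_t=0$ for $t\le T$ and $y_t=-\vartheta/\beta^{T+1}$ for $t>T$. The two actions have equal value at every date. So $P\equiv Q\equiv1/2$, and the law of the data does not depend on $\vartheta$.

*(iii)* Let $s_t=\pm1$ with equal probabilities. Put $\eta=\beta/5$ and $\lambda=\ln\{(1+\eta)/(1-\eta)\}\le\beta/2$. For $|\vartheta|\le\beta^2/10$, define $u_0,u_1\in[-1/2,1/2]$ by

$$u_1-u_0=\lambda/\beta,\qquad u_1+u_0=\vartheta/(\beta\eta).$$

Let $y_{t+1}$ have mean $u_1(s_t-\eta)$ after action 1 and $u_0(s_t+\eta)$ after action 0. The difference between the values of the two actions is

$$\vartheta+\beta\{(u_1-u_0)s_t-\eta(u_1+u_0)\}=\lambda s_t.$$

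Action 1 therefore has probability $(1+\eta s_t)/2$. Moreover,

$$\mathbb E[(1+\eta s)(s-\eta)]=\mathbb E[(1-\eta s)(s+\eta)]=0.$$

So $a_t$ and $y_{t+1}$ are independent fair coins, exactly as in the model with $\vartheta=0$ and iid uniform states.

The choice probabilities again do not depend on the distribution of the signals. By Lemma 2, the iid law is thus a total variation limit of mixtures of fully observed stationary Markov models with parameter $\vartheta$. Under the iid law, the confidence set must then contain each $|\vartheta|\le\beta^2/10$ with probability at least $1-\tau$. Integrating over $\vartheta$ proves the claim. ∎

### A.5 Proof of Theorem 5

Let $v_i(c,\mathcal I)$ and $V_i(\mathcal I)$ be player $i$'s equilibrium values. Let $\bar v(c,y,\mathcal I)$ and $\bar V(y,\mathcal I)$ be the price taker's. Both pairs satisfy logit Bellman equations, so all choice probabilities are at least $\delta_0$. Define

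$$\Delta_i=V_i(\mathcal I)-\bar V(y_i,\mathcal I),\qquad\epsilon_i(c)=v_i(c,\mathcal I)-\bar v(c,y_i,\mathcal I),\qquad\bar\epsilon_i=\max_c|\epsilon_i(c)|.$$

For a family $f=(f_i)$ write $\|f\|_p=\sup_{\mathcal I}(\sum_i|f_i(\mathcal I)|^p)^{1/p}$. All norms below are finite, since values are bounded and $N$ is finite. Primes denote next-period variables.

*Step 1: one-period influence.* The variable

$$F_{y,c,y'}=z(c,y,w')^\intercal\theta^*+\beta\bar V(y',\mathcal I')$$

has range at most $R$ and does not depend on $i$. Subtracting the Bellman equations gives

$$\epsilon_i(c)=\iota_i(c)+\beta\,\mathbb E[\Delta_i(\mathcal I')\mid\mathcal I,a_i=c],\tag{A.8}$$

where

$$\iota_i(c)=\sum_{y'}K(y'|y_i,c)\big\{\mathbb E[F_{y_i,c,y'}\mid\mathcal I,a_i=c,y_i'=y']-\mathbb E[F_{y_i,c,y'}\mid\mathcal I]\big\}.$$

Given $\mathcal I$, the pairs $(a_i,y_i')$ are independent across players. The centered projections of any one $F$ on these pairs are therefore orthogonal, and

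$$\sum_i\operatorname{Var}\big(\mathbb E[F\mid\mathcal I,a_i,y_i']\,\big|\,\mathcal I\big)\le\operatorname{Var}(F\mid\mathcal I)\le R^2/4.$$

By Jensen's inequality and $P_i\ge\delta_0$,

$$\iota_i(c)^2\le\delta_0^{-1}\sum_{y'}\operatorname{Var}\big(\mathbb E[F_{y_i,c,y'}\mid\mathcal I,a_i,y_i']\,\big|\,\mathcal I\big).$$

Summing over players and over all triples $(y,c,y')$ gives

$$\sum_i\max_c\iota_i(c)^2\le B^2:=A|\mathcal Y|^2R^2/(4\delta_0).$$

The $\ell^p$ norm of $(\max_c|\iota_i(c)|)_i$ is then at most $B$ for every $p\ge2$.

*Step 2: a contraction for large $p$.* By Jensen's inequality,

$$\max_c\big|\mathbb E[\Delta_i(\mathcal I')\mid\mathcal I,a_i=c]\big|^p\le\delta_0^{-1}\mathbb E[|\Delta_i(\mathcal I')|^p\mid\mathcal I].$$

Also $|\Delta_i|\le\bar\epsilon_i$. Summing over $i$ and using (A.8), we obtain for $p\ge2$

$$\|\Delta\|_p\le\|\bar\epsilon\|_p\le B+\beta\delta_0^{-1/p}\|\Delta\|_p.\tag{A.9}$$

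Choose a power of two $p_0\ge2$ with $\beta\delta_0^{-1/p_0}<1$. Then $\|\Delta\|_{p_0}\le B/(1-\beta\delta_0^{-1/p_0})$.

*Step 3: descent to $p=2$.* The logit formulas give $\Delta_i=-\ln\sum_cP_i(c|\mathcal I)e^{-\epsilon_i(c)}$. Jensen's inequality and Hoeffding's lemma then imply

$$\Big|\Delta_i-\sum_cP_i(c|\mathcal I)\epsilon_i(c)\Big|\le\bar\epsilon_i^2/2.$$

Averaging (A.8) with weights $P_i$ removes the conditioning on $a_i$. Hence

$$|\Delta_i|\le\max_c|\iota_i(c)|+\beta\,\mathbb E[|\Delta_i(\mathcal I')|\mid\mathcal I]+\bar\epsilon_i^2/2.$$

The expectation is now taken under the same law for every player. So $\|\Delta\|_p\le B+\beta\|\Delta\|_p+\|\bar\epsilon\|_{2p}^2/2$. With (A.9) this gives

$$\|\Delta\|_p\le\frac{B+\tfrac12(B+\delta_0^{-1}\|\Delta\|_{2p})^2}{1-\beta},\qquad p\ge2.$$

Apply this at $p=p_0/2,p_0/4,\dots,2$. The number of steps does not depend on $N$, so $\|\Delta\|_2\le C$. By (A.9), $\|\bar\epsilon\|_2\le C$ as well. The theorem follows from $|\ln P_i-\ln\bar P|=|\epsilon_i(c)-\Delta_i|\le2\bar\epsilon_i$. ∎

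### A.6 Proof of Theorem 6

*(i)* Consider one market, and treat its equilibrium as part of the initial public history. Let $\nu_t(y,\alpha^t)$ be the share of players with initial state $y$ and action history $\alpha^t$. Let $\nu_{-1}(y)$ be the initial shares. Let $\bar P_t(y,\alpha^t)$ be the price taker's date-$t$ choice probability along this history. Put

$$\bar\nu_t=\nu_{-1}\prod_{s\le t}\bar P_s,\qquad\chi_t=\nu_t-\nu_{t-1}\bar P_t.$$

Summing over the players in the group $(y,\alpha^{t-1})$,

$$\chi_t=\frac1N\sum_i\{\mathbb I(a_{it}=\alpha_t)-P_i(\alpha_t|\mathcal I_t)\}+\frac1N\sum_i\{P_i(\alpha_t|\mathcal I_t)-\bar P_t\}.$$

Given $\mathcal I_t$, the first term has mean zero and variance at most $1/(4N)$. The second is at most $CN^{-1/2}$ in absolute value, by Theorem 5 and the Cauchy–Schwarz inequality. Thus $\mathbb E|\chi_t|\le CN^{-1/2}$. Since $|\nu_t-\bar\nu_t|\le\sum_{s\le t}|\chi_s|$, also $\mathbb E|\nu_t-\bar\nu_t|\le CN^{-1/2}$.

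The projection defining $Q_t$ is nonexpansive and fixes $\bar P_t$. Hence $\nu_{t-1}|Q_t-\bar P_t|\le\sum_{\alpha_t}|\chi_t|$. Since $\bar\nu_{t-1}\ge\delta_0^t\nu_{-1}$,

$$\mathbb E[\nu_{-1}|Q_t-\bar P_t|]\le\delta_0^{-t}\,\mathbb E\Big[\sum_{\alpha_t}|\chi_t|+|\nu_{t-1}-\bar\nu_{t-1}|\Big]\le CN^{-1/2}.$$

The market's moment has the form

$$M_j(\theta)=\sum_{y,\alpha}\nu_{T-1}(y,\alpha)\,\Phi_j\big(\theta,y,\alpha,w^T,Q(y,\cdot)\big).$$

Here $\Phi_j$ is uniformly bounded, and uniformly Lipschitz in its last argument over probabilities that are at least $\delta_0$. Let $M_j^\circ$ be the same expression with $(\bar\nu,\bar P)$ in place of $(\nu,Q)$. Since $\bar\nu_{T-1}\le\nu_{-1}$, the preceding bounds give $\mathbb E\sup_\theta|M_j-M_j^\circ|\le CN^{-1/2}$.

Now $M_j^\circ$ is the conditional mean, given the whole public history, of the price taker's moment at her true choice probabilities. By Theorem 1,

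$$0\le\mathbb EM_j^\circ(\theta)-S_j^\intercal(\theta-\theta^*)\le2r.$$

The functions $M_j^\circ$ are iid across markets and affine in $\theta$, with bounded coefficients. Therefore

$$Z=\max_j\sup_{\theta\in\Theta}|\mathbb E_nM_j(\theta)-S_j^\intercal(\theta-\theta^*)|$$

satisfies $\mathbb EZ\le C(n^{-1/2}+N^{-1/2})+2r$. By Assumption 2 and the definition of $\hat\theta$,

$$\kappa|\hat\theta-\theta^*|\le Z-\min_j\mathbb E_nM_j(\hat\theta)\le Z-\min_j\mathbb E_nM_j(\theta^*)\le2Z.$$

*(ii)* There are no own states. The payoff is $a_i(\vartheta+Y)+X$, where $X,Y\in\{-1,1\}$ are market variables realized after the choices, and $|\vartheta|\le1$. Take $k=0$, with the indicators of the two ordered pairs as instruments. Then $r=0$ and $\kappa=1$. Periods will be iid, so repeating an equilibrium of the stage game gives a public equilibrium.

For the term $n^{-1/2}$, let $X$ be a fair coin and let $Y$ have mean $-\vartheta$, independently of each other and of the actions. Actions are then fair coins. For small $c_1$ depending on $T$, the parameters $\pm c_1n^{-1/2}$ give laws of the sample within $1/2$ in total variation.

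For the term $N^{-1/2}$, let the players see a fair signal $s=\pm1$ that the econometrician does not observe. Put $\lambda=1/(2\sqrt N)$. Given $s$, let $Y$ have mean $\lambda s$, independently of the actions. Consider the profile in which every player chooses 1 with log odds $\lambda s$. Under this profile the posterior mean of the signal is

$$\bar s(a,Y)=\tanh\Big(\frac\lambda2\sum_i(2a_i-1)+Y\operatorname{artanh}\lambda\Big).$$

For $|\gamma|\le1/2$, let $X$ have mean $\gamma\{s-\bar s(a,Y)\}$ given $(s,a,Y)$. Then $X$ is a fair coin given $(a,Y)$. The law of the data therefore does not depend on $\gamma$.

Let $G=\frac\lambda2\sum_{l\ne i}(2a_l-1)+Y\operatorname{artanh}\lambda$. Player $i$'s expected gain from action 1 is $\vartheta+\lambda s-\gamma\iota$, where

$$\iota=\mathbb E[\tanh(G+\lambda/2)-\tanh(G-\lambda/2)\mid s].$$

The integrand is even in $G$, so $\iota$ is the same for both signals. The profile is thus an equilibrium when $\vartheta=\gamma\iota$.

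It remains to bound $\iota$ from below. The first summand of $G$ has mean absolute value at most $\frac\lambda2(N\lambda/2+\sqrt N)=5/16$. Also $\operatorname{artanh}\lambda+\lambda/2<1$. So $|G|+\lambda/2\le2$ with probability at least $1/2$, and

$$\iota\ge\tfrac12\lambda\operatorname{sech}^2(2).$$

All parameters with $|\vartheta|\le\operatorname{sech}^2(2)/(8\sqrt N)$ are therefore observationally equivalent. The two comparisons together prove (ii).

In this example the price taker's log odds are $\vartheta+\lambda s$, while every player's are $\lambda s$. At $\gamma=1/2$, the sum in Theorem 5 is thus bounded away from zero uniformly in $N$. ∎
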